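\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\BB}{\tilde{\mathcal{B}}}
\newcommand{\FT}{\mathcal{FT}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\rE}{\mathsf{E}}
\newcommand{\rF}{\mathsf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\HH}{\mathrm{HH}}

\begin{document}

\title[Infinite braids via adjunction]{Colored Khovanov-Rozansky complexes of infinite braids via adjunction}
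\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Abel and Willis that the unicolored Khovanov-Rozansky complex of a complete semi-infinite positive braid is equivalent to that of the infinite full twist. The proof covers every color, in both the $\mathfrak{sl}(N)$ and the HOMFLY-PT theories, and uses no isotopies of webs or braids. It rests on the fact that the first differential of a crossing is the unit of an adjunction, and therefore splits when tensored with a ladder. As an application, we obtain a range of degrees in which the colored homology of a positive braid closure agrees with the stable homology of torus links.
\end{abstract}

\maketitle

\section{Introduction}

Highest-weight projectors, of which the Jones-Wenzl projector is the first example, can be categorified by twisting strands infinitely often. Rozansky \cite{Roz} showed that the Khovanov complexes of the powers of the full twist $\FT$ converge to a categorified Jones-Wenzl projector, an object also constructed by Cooper and Krushkal \cite{CK}. Rose \cite{Rose} carried this over to $\mathfrak{sl}(3)$ and Cautis \cite{Cau15} to $\mathfrak{sl}(N)$, while Hogancamp \cite{Hog18} and Cautis \cite{Cau17} treated the HOMFLY-PT theory.

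Islambouli and Willis \cite{IW} found that, in Khovanov homology, the infinite twist may be replaced by any semi-infinite positive braid that is \emph{complete}, meaning that each generator occurs infinitely often. Abel and Willis \cite{AW} proved the same for colored Khovanov-Rozansky complexes, and Willis \cite{Wil} later allowed strands of different colors, a case we do not consider. The purpose of this paper is to give a simpler proof of the main theorem of \cite{AW}. Below, $C_N$ is the $\mathfrak{sl}(N)$ complex, $\F$ is the HOMFLY-PT complex, and the subscript $(m)$ means that all strands have color $m$.

\begin{theorem}[Abel-Willis; see Theorems \ref{thm-main} and \ref{thm-HHH}]\label{thm-intro}
Every complete semi-infinite positive braid $\BB$ on $n$ strands has well-defined limiting complexes $C_N(\BB_{(m)})$ for $1\le m\le N$ and $\F(\BB_{(m)})$ for $m\ge1$, and
\[
C_N(\BB_{(m)})\simeq C_N(\FT^\infty_{(m)}),\qquad \F(\BB_{(m)})\simeq\F(\FT^\infty_{(m)}).
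\]
\end{theorem}

The proofs in \cite{AW,Wil} locate full twists inside the braid, resolve the remaining crossings into ladders, and pull the rungs through the twists. In \cite{AW} this takes formulas for sliding and twisting forks and ladders, a division of the braid into diagonals and zones, and three separate degree estimates.

Our argument leaves the rungs where they are. Call a positive word \emph{full} if it contains every generator. The zigzag identities show that the first differential of a full word becomes split injective after tensoring with any product of ladders. So if a complex of such products is tensored with a full word, its lowest term cancels, and what remains is again a complex of such products. Repeating this step shows that, for the initial segments $\B_\ell$ of a complete word, the complex of $\B_\ell\FT^\ell$ is close both to that of $\B_\ell$ and to that of $\FT^\ell$. The theorem follows. We need neither the braid relations nor any information about the higher differentials of a crossing, and the convergence of the infinite twist is a consequence rather than an input.

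The closest precedent for this method is Hogancamp's construction of categorical idempotents \cite{Hog20}. He starts from a map $C\to\one$ that splits after tensoring with $C$, and shows that the tensor powers of its cone converge to an idempotent. Lemma \ref{lem-split} verifies a splitting condition of the dual kind, which we then apply to arbitrary positive words in place of powers of one two-term complex. For $m=1$, cancelling an extreme term of a Rouquier complex by such a splitting is a familiar device; see for instance \cite[Proposition 2.16]{BM}. Comparing two limits through their product imitates the usual uniqueness proof for categorified projectors \cite{CK,Hog20}. The notion of limit is Rozansky's.

The proof also gives a rate of convergence. Write $y(\beta)$ for the largest number of full pieces that can be obtained by cutting a positive word $\beta$ into consecutive pieces.

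\begin{theorem}[See Corollaries \ref{cor-low} and \ref{cor-HHH}]\label{thm-introEst}
Let $\beta$ be a finite positive word on $n$ strands. In either theory and for every color, the homology of the closure of $\beta$ agrees with that of the closure of $\FT^\infty$ in homological degrees less than $y(\beta)$.
\end{theorem}

An estimate of this kind for the $1$-colored HOMFLY-PT theory, phrased in terms of diagonals, is \cite[Theorem 1.2]{AW}.

\subsection{Outline of paper}
Section \ref{sec-background} collects the facts we quote: two properties of the complex of a crossing, and the existence and uniqueness of limits. Section \ref{sec-main} contains the proof in the $\mathfrak{sl}(N)$ case. Section \ref{sec-HHH} checks the same two properties for bimodules, which gives the HOMFLY-PT case.

\section{Background}\label{sec-background}

Throughout, $n\ge2$ is fixed, and a \emph{positive word} is a finite, possibly empty, word in the braid generators $\sigma_1,\dots,\sigma_{n-1}$.

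\subsection{The $\mathfrak{sl}(N)$ foam category and Khovanov-Rozansky complexes}
Fix $1\le m\le N$. We work in the $2$-category $\mathbf{NFoam}$ of Queffelec and Rose \cite{QR}. Its objects are sequences of labels, its $1$-morphisms are direct sums of $q$-shifted webs, and its $2$-morphisms are matrices of foams. A web with a label outside $\{0,\dots,N\}$ is zero. The $1$-endomorphisms of the sequence $(m,\dots,m)$ of length $n$ form an additive monoidal category $\W$, with unit $\one$ and with product $\otimes$ given by stacking.

We read products of webs from right to left, and abbreviate $\id_X\otimes f$ to $Xf$ and $f\otimes\id_X$ to $fX$. All maps below are homogeneous, so we omit the $q$-shifts that put them in degree zero.

Let $\rF_i^{(k)}$ be the web with one rung, labeled $k$, running from strand $i$ to strand $i+1$, and let $\rE_i^{(k)}$ be the web whose rung runs the other way. Put $\rF_i=\rF_i^{(1)}$ and $\rE_i=\rE_i^{(1)}$. For $1\le k\le m$ we have the \emph{ladder}
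\[
L_{i,k}:=\rE_i^{(k)}\rF_i^{(k)}=
\begin{tikzpicture}[baseline=6mm]
\draw[->] (0,0)--(0,1.4); \draw[->] (1.2,0)--(1.2,1.4);
\draw[->] (0,.25)--(1.2,.45); \draw[->] (1.2,.95)--(0,1.15);
\node at (0,-.2) {$\scriptstyle m$}; \node at (1.2,-.2) {$\scriptstyle m$};
\node at (0,1.6) {$\scriptstyle m$}; \node at (1.2,1.6) {$\scriptstyle m$};
\node at (.6,.15) {$\scriptstyle k$}; \node at (.6,1.25) {$\scriptstyle k$};
\end{tikzpicture}
\ \in\W,
\]
where only strands $i$ and $i+1$ are drawn. In the normalization of \cite{AW}, the complex of a positive crossing is
\begin{equation}\label{eq-crossing}
C(\sigma_i)=\Big(\one\xrightarrow{\ \eta_i\ }L_{i,1}\longrightarrow L_{i,2}\longrightarrow\cdots\longrightarrow L_{i,m}\Big),
\end{equation}
with $\one$ in homological degree $0$. For a positive word $\beta$, the complex $C(\beta):=C_N(\beta_{(m)})$ is the tensor product of the complexes of its letters.

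In \cite{QR}, the complex \eqref{eq-crossing} is the image of a Rickard complex under the foamation $2$-functor from the categorified quantum group with divided powers \cite{KL,KLMS}, and $\eta_i$ is the image of a cup. The following two properties are part of the definition of that quantum group, and so they hold for foams.
\begin{enumerate}
\item[(A)] The map $\eta_i\colon\one\to\rE_i\rF_i$ is the unit of an adjunction. That is, there is a cap $\varepsilon_i\colon\rF_i\rE_i\to\id$ satisfying the zigzag identities
\[
(\varepsilon_i\rF_i)\circ(\rF_i\eta_i)=\id_{\rF_i},\qquad(\rE_i\varepsilon_i)\circ(\eta_i\rE_i)=\id_{\rE_i}.
\]
\item[(B)] The web $\rE_i^{(k)}$ is a direct summand of $\rE_i^k$, and $\rF_i^{(k)}$ is a direct summand of $\rF_i^k$.
\end{enumerate}
We use no other facts about webs or foams. (Some conventions exchange $\rE_i$ and $\rF_i$. These two are biadjoint, so this makes no difference.)

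Let $C^{\ge1}(\beta)$ be the subcomplex of $C(\beta)$ in positive degrees. The quotient by it is $\one$, and we write $\pi_\beta\colon C(\beta)\to\one$ for the quotient map. It is the tensor product of the maps $\pi_{\sigma_i}$ over the letters of $\beta$. More generally, whenever $\beta'$ is obtained from $\beta$ by deleting specified letters, there is a \emph{projection} $C(\beta)\to C(\beta')$, given by $\pi_{\sigma_i}$ on the deleted letters and by the identity on the others. Projections are split surjective in each degree. A composite of projections is a projection, and depends only on the set of letters deleted.

\subsection{Homological algebra}
In this subsection, complexes are over an arbitrary additive category, and differentials $\partial$ raise degree by $1$. For a chain map $f\colon X\to Y$, let $[f]$ be its mapping cone, graded so that $[f]^j=X^j\oplus Y^{j-1}$.

\begin{definition}
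The \emph{homological order} $|f|_h$ is the supremum of the integers $d$ such that $[f]$ is homotopy equivalent to a complex that vanishes in degrees less than $d$.
\end{definition}

The order depends only on the homotopy class of $f$. If $f$ is split surjective in each degree, then $[f]\simeq\ker f$. For composable maps, the distinguished triangle $[f]\to[g\circ f]\to[g]$ gives
\begin{equation}\label{eq-compose}
|g\circ f|_h\ge\min(|f|_h,|g|_h).
\end{equation}

\begin{definition}
An inverse system of complexes $X_0\xleftarrow{f_0}X_1\xleftarrow{f_1}\cdots$ is \emph{Cauchy} if $|f_\ell|_h\to\infty$. A \emph{limit} of an inverse system is a complex $X_\infty$ together with chain maps $u_\ell\colon X_\infty\to X_\ell$ such that $f_\ell\circ u_{\ell+1}$ is homotopic to $u_\ell$ for all $\ell$, and $|u_\ell|_h\to\infty$.
\end{definition}

\begin{theorem}[Rozansky {\cite[\S2.2.2 and \S3.2]{Roz}}]\label{thm-Cauchy}
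An inverse system has a limit exactly when it is Cauchy, and the limit is then unique up to homotopy equivalence.
\end{theorem}

Rozansky states this for direct systems over any additive category. The version above is obtained by passing to the opposite category.

\begin{remark}
The definition of a limit in \cite{AW} asks for equality $f_\ell\circ u_{\ell+1}=u_\ell$. This can be arranged, by induction on $\ell$, when the $f_\ell$ are projections. Indeed, if $f_\ell\circ u_{\ell+1}-u_\ell=\partial h+h\partial$ and $s$ is a degreewise section of $f_\ell$, replace $u_{\ell+1}$ by the homotopic map $u_{\ell+1}-\partial sh-sh\partial$.
\end{remark}

\subsection{Infinite full twists}
Let $\FT=(\sigma_1\cdots\sigma_{n-1})^n$. The projections $C(\FT^{\ell+1})\to C(\FT^\ell)$ that delete the last copy of $\FT$ form an inverse system, whose limit is denoted
\[
P_{n,(m)}=C_N(\FT^\infty_{(m)}).
\]
Cautis \cite{Cau15} proved that this limit exists and categorifies the highest-weight projector of $(\bigwedge^m\mathbb{C}_q^N)^{\otimes n}$. His theorem explains the meaning of the limit, but it is not used in our proof.

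\section{Main results}\label{sec-main}

\subsection{Main theorem and a corollary}

\begin{definition}
A semi-infinite positive word $\B=\sigma_{i_1}\sigma_{i_2}\cdots$ is \emph{complete} if each of $\sigma_1,\dots,\sigma_{n-1}$ occurs in it infinitely often. Its \emph{partial braids} are $\B_\ell=\sigma_{i_1}\cdots\sigma_{i_\ell}$. We write $C_N(\B_{(m)})$ for the limit, if there is one, of the projections $C(\B_{\ell+1})\to C(\B_\ell)$ that delete the last letter.
\end{definition}

A semi-infinite positive braid $\BB$ is such a word up to the positive braid relations. These relations do not affect completeness, and $\BB$ is called complete if the words representing it are.

\begin{definition}
A positive word is \emph{full} if it contains each of $\sigma_1,\dots,\sigma_{n-1}$. For a positive word $\beta$, let $y(\beta)$ be the largest number of full factors in a factorization of the word $\beta$ into consecutive subwords.
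\end{definition}

Thus $y(\FT^\ell)\ge\ell$, and $y(\B_\ell)\to\infty$ whenever $\B$ is complete.

\begin{theorem}\label{thm-main}
Let $1\le m\le N$, and let $\B$ be a complete semi-infinite positive word on $n$ strands. Then the limits $C_N(\B_{(m)})$ and $P_{n,(m)}$ both exist, and
\[
C_N(\B_{(m)})\simeq P_{n,(m)}.
\]
In particular, $C_N(\B_{(m)})$ depends only on the braid $\BB$ represented by $\B$. Moreover, the map from this limit to $C(\B_\ell)$ has homological order greater than $y(\B_\ell)$.
\end{theorem}

We record a consequence before turning to the proof.

\begin{corollary}\label{cor-low}
Let $\beta$ be a positive word, and let $\Phi$ be an additive functor from $\W$ to an abelian category, such as the evaluation of closed-up webs that defines link homology. Then
\[
H^j(\Phi P_{n,(m)})\cong H^j(\Phi C(\beta))\qquad\text{for all }j<y(\beta).
\]
\end{corollary}

\begin{proof}
Theorem \ref{thm-main}, applied to the complete word $\beta\,\FT\,\FT\cdots$, gives a map $u\colon P_{n,(m)}\to C(\beta)$ with $|u|_h>y(\beta)$. For $j<y(\beta)$, both $H^j(\Phi[u])$ and $H^{j+1}(\Phi[u])$ therefore vanish, and the long exact sequence of the cone gives the claim.
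\end{proof}

\subsection{Proof of the main theorem}\label{subsec-proof}
A \emph{ladder product} is a web $L_{i_1,k_1}\cdots L_{i_r,k_r}$ with $r\ge1$. A \emph{ladder complex} is a bounded complex whose terms are finite direct sums of ladder products. Let $\LL_d$ be the class of complexes that are homotopy equivalent to a ladder complex vanishing in degrees less than $d$.

For any positive word $\beta$, it is immediate from \eqref{eq-crossing} that $C^{\ge1}(\beta)$ belongs to $\LL_1$, and that tensoring with $C(\beta)$ on either side preserves $\LL_d$. We will show that tensoring with a full word raises $d$.

\begin{lemma}\label{lem-split}
For every ladder product $V$ there are indices $i$ and $j$ such that the maps
\[
V\eta_i\colon V\to VL_{i,1}\qquad\text{and}\qquad\eta_jV\colon V\to L_{j,1}V
\]
have left inverses.
\end{lemma}

\begin{proof}
Let $L_{i,k}$ be the rightmost factor of $V$. By (B), $V$ is a direct summand of a web of the form $U\rF_i$. Hence $V\eta_i$ is a direct summand of the map $U\rF_i\eta_i$, which by (A) has the left inverse $U\varepsilon_i\rF_i$. So $V\eta_i$ has a left inverse too. In the same way, if the leftmost factor of $V$ lies on strands $j$ and $j+1$, then $V$ is a summand of some $\rE_jU'$, and $\eta_j\rE_jU'$ has the left inverse $\rE_j\varepsilon_jU'$.
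\end{proof}

\begin{lemma}\label{lem-raise}
If $X\in\LL_d$ and $\beta$ is full, then $X\otimes C(\beta)$ and $C(\beta)\otimes X$ belong to $\LL_{d+1}$.
\end{lemma}

\begin{proof}
We treat $Y=X\otimes C(\beta)$. The other case is the same, using the second map of Lemma \ref{lem-split}. We may assume that $X$ is a ladder complex vanishing below degree $d$. Then so is $Y$, and its lowest differential is
\[
\partial\colon\ Y^d=X^d\ \longrightarrow\ Y^{d+1}=X^{d+1}\oplus\bigoplus_{\text{letters $\sigma_i$ of $\beta$}}X^dL_{i,1},
\]
where the component at a letter $\sigma_i$ is $\pm X^d\eta_i$.

Write $X^d=\bigoplus_aV_a$ as a sum of ladder products. For each $a$, Lemma \ref{lem-split} gives an index $i(a)$ such that $V_a\eta_{i(a)}$ has a left inverse. Since $\beta$ is full, we can choose an occurrence of $\sigma_{i(a)}$ in $\beta$, and with it a summand $V_aL_{i(a),1}$ of $Y^{d+1}$. The composite of $\partial$ with the projection onto these summands is the diagonal map $\bigoplus_a\pm V_a\eta_{i(a)}$. This has a left inverse, and hence $\partial$ has a left inverse $r\colon Y^{d+1}\to Y^d$.

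We now cancel the lowest term by Gaussian elimination. Consider
\[
Y'=\Big(Y^{d+1}\xrightarrow{\ (\partial,\,r)\ }Y^{d+2}\oplus Y^d\xrightarrow{\ (\partial,\,0)\ }Y^{d+3}\xrightarrow{\ \partial\ }\cdots\Big),
\]
a ladder complex that starts in degree $d+1$. In the idempotent completion of $\W$ we have $Y^{d+1}=\partial(Y^d)\oplus\ker r$. There, each of $Y$ and $Y'$ is the direct sum of the complex
\[
\ker r\longrightarrow Y^{d+2}\longrightarrow Y^{d+3}\longrightarrow\cdots
\]
and a contractible complex $Y^d\xrightarrow{\cong}Y^d$. Since $\W$ is a full subcategory of its idempotent completion, $Y\simeq Y'$ over $\W$.
\end{proof}

\begin{proposition}\label{prop-delete}
For any positive words $\alpha,\delta,\gamma$, the projection $C(\alpha\delta\gamma)\to C(\alpha\gamma)$ that deletes $\delta$ has homological order greater than $y(\alpha)+y(\gamma)$.
\end{proposition}

\begin{proof}
Its kernel is $C(\alpha)\otimes C^{\ge1}(\delta)\otimes C(\gamma)$, and the middle factor lies in $\LL_1$. Factor $\alpha$ and $\gamma$ so as to exhibit $y(\alpha)$ and $y(\gamma)$ full subwords, and attach the factors one at a time, working outwards. No factor lowers the index of $\LL_d$, and each full factor raises it by Lemma \ref{lem-raise}. So the kernel lies in $\LL_{1+y(\alpha)+y(\gamma)}$.
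\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $D_\ell=C(\B_\ell\,\FT^\ell)$. Let $D_{\ell+1}\to D_\ell$ be the projection that deletes the last copy of $\FT$ and then the last letter of $\B_{\ell+1}$. By Proposition \ref{prop-delete}, each of these two deletions has order greater than $y(\FT^\ell)\ge\ell$. The system $\{D_\ell\}$ is therefore Cauchy by \eqref{eq-compose}, and has a limit $D_\infty$ by Theorem \ref{thm-Cauchy}.

Deleting $\FT^\ell$, or deleting $\B_\ell$, gives projections
\[
C(\B_\ell)\xleftarrow{\ p_\ell\ }D_\ell\xrightarrow{\ p'_\ell\ }C(\FT^\ell).
\]
These commute with the maps of the three inverse systems, because a projection depends only on the letters it deletes. By Proposition \ref{prop-delete},
\[
|p_\ell|_h>y(\B_\ell)\qquad\text{and}\qquad|p'_\ell|_h>\ell.
\]
Both bounds tend to infinity, the first because $\B$ is complete. By \eqref{eq-compose}, composing the maps $D_\infty\to D_\ell$ with $p_\ell$ makes $D_\infty$ a limit of $\{C(\B_\ell)\}$, and composing them with $p'_\ell$ makes it a limit of $\{C(\FT^\ell)\}$. So both limits exist, and by uniqueness
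\[
C_N(\B_{(m)})\simeq D_\infty\simeq P_{n,(m)}.
\]
The right-hand side does not depend on $\B$, so all words representing $\BB$ have equivalent limits.

Finally, for every $k\ge\ell$, the map from the limit to $C(\B_\ell)$ factors up to homotopy through the projection $C(\B_k)\to C(\B_\ell)$. This projection has order greater than $y(\B_\ell)$ by Proposition \ref{prop-delete}, and so does the map from the limit to $C(\B_k)$ once $k$ is large. Now apply \eqref{eq-compose}.
\end{proof}

\section{Infinite braids in HOMFLY-PT homology}\label{sec-HHH}

\subsection{Colored HOMFLY-PT complexes}
Now let $m$ be any positive integer. The complex $\F(\beta_{(m)})$ is defined by the same formula \eqref{eq-crossing}, with no upper bound on labels, and with webs interpreted as singular Soergel bimodules \cite{MSV,WW}. For its description as a Rickard complex, see \cite[\S2]{HRW}. When $m=1$ it is the Rouquier complex of $\beta$. Properties (A) and (B) are standard in this setting as well, and we verify them directly. It suffices to consider two strands, since the other strands only contribute a tensor factor over $\QQ$.

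Let $R_{a_1,\dots,a_r}\subset\QQ[x_1,\dots,x_{2m}]$ be the ring of polynomials that are symmetric in each of the consecutive blocks of $a_1,\dots,a_r$ variables. The two halves $\rF^{(k)}$ and $\rE^{(k)}$ of a ladder are both the ring $R_{m-k,k,m}$. The first is regarded as an $(R_{m-k,m+k},R_{m,m})$-bimodule, and the second as an $(R_{m,m},R_{m-k,m+k})$-bimodule.

For (B), the products $\rF^k$ and $\rE^k$ are both $R_{m-k,1,\dots,1,m}$. This ring is a graded free module over $R_{m-k,k,m}$, which contains both of the rings that act. So $\rF^k$ and $\rE^k$ are direct sums of shifted copies of $\rF^{(k)}$ and $\rE^{(k)}$ respectively.

For (A), put $S=R_{m,m}$, $S'=R_{m-1,m+1}$ and $M=R_{m-1,1,m}$. Then $M$ is obtained from $S'$ by adjoining the root $x_m$ of the monic polynomial $\prod_{j=m}^{2m}(T-x_j)$, and has the $S'$-basis $b_j=x_m^j$, $0\le j\le m$. Let $\tr\colon M\to S'$ take the coefficient of $b_m$. The matrix $\tr(b_jb_k)$ has entries $0$ for $j+k<m$ and $1$ for $j+k=m$, so there is a dual basis $b_j^*$ with $\tr(b_jb_k^*)=\delta_{jk}$. Up to a nonzero scalar, which depends on conventions and does not affect (A), the first differential of the crossing is the cup
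\[
\eta\colon S\to\rE\rF=M\otimes_{S'}M,\qquad 1\mapsto\sum_jb_j\otimes b_j^*.
\]
For $m=1$ this is the familiar map $1\mapsto x_1\otimes1-1\otimes x_2$. Define
\[
\varepsilon\colon\rF\rE=M\otimes_SM\to S',\qquad f\otimes g\mapsto\tr(fg).
\]
The zigzag identities then read $\sum_j\tr(fb_j)\,b_j^*=f$ and $\sum_jb_j\,\tr(b_j^*f)=f$ for $f\in M$, and these hold because the two bases are dual.

\subsection{The main theorem for bimodules}
Projections and limits are defined exactly as before, with $\W$ now the category of finite direct sums of shifted web bimodules with boundary $(m,\dots,m)$.

\begin{theorem}\label{thm-HHH}
Let $m\ge1$, and let $\B$ be a complete semi-infinite positive word on $n$ strands. Then the limits $\F(\B_{(m)})$ and $\F(\FT^\infty_{(m)})$ both exist and are homotopy equivalent. In particular, $\F(\B_{(m)})$ depends only on the braid $\BB$. The map from this limit to $\F(\B_{\ell,(m)})$ has homological order greater than $y(\B_\ell)$.
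\end{theorem}

\begin{proof}
The argument of \S\ref{subsec-proof} used only the form \eqref{eq-crossing} of the crossing complex and properties (A) and (B), so it applies without change.
\end{proof}

This completes the proof of Theorem \ref{thm-intro}. Up to normalization, the colored HOMFLY-PT homology of a braid closure is computed by applying Hochschild homology $\HH$ to each term of $\F(\beta_{(m)})$ and then taking homology. The proof of Corollary \ref{cor-low}, with $\Phi=\HH$, gives the remaining half of Theorem \ref{thm-introEst}.

\begin{corollary}\label{cor-HHH}
For every positive word $\beta$ on $n$ strands and every $m\ge1$,
\[
H^j\big(\HH(\F(\beta_{(m)}))\big)\cong H^j\big(\HH(\F(\FT^\infty_{(m)}))\big)\qquad\text{for all }j<y(\beta).
\]
\end{corollary}

\end{document}
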